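\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\dz}{\mathbb{Z}}
\newcommand{\dw}{\mathbb{W}}
\newcommand{\xo}{\mathring{X}_{\infty}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\PC}{\mathbf{Pic}_{C}}
\newcommand{\PX}{\mathbf{Pic}_{X_{\infty}}}
\newcommand{\PXo}{\mathbf{Pic}^{0}_{X_{\infty}}}
\newcommand{\PR}{\mathbf{Pic}_{\xo}}
\newcommand{\PT}{\widetilde{\mathbf{Pic}}_{\xo}}
\newcommand{\Br}{\widehat{\mathbf{Br}}_{\xo}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
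\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the representability of the Picard functor of a
formal punctured ribbon.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kurke, Osipov and Zheglov that, under
a cohomological condition, the Picard functor of a formal punctured ribbon is
represented by a formal group scheme. We also show that the condition is
necessary.
\end{abstract}

\section{Introduction.}

The question treated here comes from integrable systems. Algebro-geometric
solutions of the KP hierarchy
$$
\frac{\partial L}{\partial t_n}=[(L^n)_+,L],\qquad
L=\partial+a_1\partial^{-1}+a_2\partial^{-2}+\ldots,
$$
correspond to linear flows on Jacobians of curves, see~\cite{SW}.
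Parshin~\cite{Pa} proposed a hierarchy in two variables, and one would like
to know which group takes the place of the Jacobian there.

In article~\cite{Ku} Kurke, Osipov and Zheglov replaced the curve by a formal
punctured ribbon $\xo=(C,\ca)$. This is a curve with a filtered sheaf of
algebras, modelled on the punctured formal neighbourhood of a curve on a
surface. The unpunctured neighbourhood corresponds to $X_\infty=(C,\ca_0)$.
In article~\cite{KOZ} they studied the Picard sheaf $\PR$ and a variant $\PT$,
in which transition functions are required to have order zero. They worked
over an algebraically closed field of characteristic zero and assumed that
\begin{equation}\label{hyp}
\Coker\bigl(H^0(C,\ca)\lto H^0(C,\ca/\ca_0)\bigr)=0.
\end{equation}
Their main result \cite[theorem~6]{KOZ} says that $\PT$ is a formal group
scheme, namely
$$
\PT\simeq\PX\times\Br,
$$
where $\Br$ is the analogue for ribbons of the formal Brauer group of Artin
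and Mazur~\cite{AM}. They deduced that $\PR$ is representable for a smooth
curve with nonzero self-intersection on a smooth projective surface
\cite[theorem~7]{KOZ}. We know of no other proof of these results. Related
work includes Lipman's construction of Picard schemes of formal
schemes~\cite{Lip} and Efimov's description of line bundles on the punctured
neighbourhood of a line in the plane \cite[\S8]{Ef}.

The heart of the matter is that a certain three-term sequence of cohomology
groups, depending on a base scheme $S$, is exact and functorially split.
In~\cite{KOZ} this takes three separate arguments, each involving completed
tensor products with the nilradical $N$ of $S$. Left exactness comes from
Mittag-Leffler arguments and a doubly indexed system of cokernels. Right
exactness comes from comparing second cohomology groups over $S$ and
$S_{red}$. The splitting comes from a compatible system of linear sections.

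Our observation is that the completed tensor products need not be computed,
because the ordinary tensor product $H^q(C,\ca)\otimes N$ already contains
enough classes. One identity, formula~(\ref{key}), then gives left exactness
for $q=0$, and right exactness together with the splitting for $q=1$.

We recall the definitions in sections~\ref{srib} and~\ref{sbr}. In
section~\ref{sord} we obtain the properties of the order function from the
fact that an associated graded ring is a domain. This replaces the case
analysis of \cite[\S5.1]{KOZ}. Section~\ref{svan} contains a vanishing lemma.
In section~\ref{sx} we construct $\PX$; there we keep the argument
of~\cite{KOZ}, in condensed form. In section~\ref{smain} we prove the two
results of~\cite{KOZ} as theorems~\ref{main} and~\ref{second}, the second one
without smoothness or an ambient surface. Finally, proposition~\ref{nec} shows
that~(\ref{hyp}) cannot be dropped, even if one passes to fpqc sheaves as
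suggested in the closing remark of~\cite{KOZ}. No result of~\cite{KOZ} is used
in the proofs.

\section{Ribbons and base change.}\label{srib}

Throughout, $k$ is an algebraically closed field of characteristic zero and
$C$ is an integral projective curve over $k$. Unmarked products and tensor
products are over $k$. Cohomology is Zariski cohomology.

\begin{defin}[\cite{Ku}]
A ribbon $\xo=(C,\ca)$ is a sheaf $\ca$ of commutative $k$-algebras on $C$
with a descending filtration by sheaves of subspaces $(\ca_i)_{i\in\dz}$ such
that
\begin{enumerate}
\item $\ca_i\ca_j\subset\ca_{i+j}$, $1\in\ca_0$, and $\ca_0/\ca_1=\co_C$;
\item each $\cg_i=\ca_i/\ca_{i+1}$ is a torsion free coherent $\co_C$-module
of rank one;
\item $\ca=\varinjlim_i\ca_i$ and $\ca_i=\varprojlim_j\ca_i/\ca_j$.
\end{enumerate}
\end{defin}

Call a local section $t$ of $\ca_1$ a \emph{parameter} if it has an inverse
lying in $\ca_{-1}$. \emph{We always assume that a parameter exists on some
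nonempty open set.} Condition $(**)$ of~\cite{KOZ} is the stronger requirement
that a parameter exists near every point.

\begin{rem}
In \cite[theorem~6]{KOZ} the ribbon either satisfies $(**)$ or has a smooth
point in the sense of~\cite{Ku}. Our assumption covers the second case too.
At a smooth point $P$ the multiplication
$\cg_{1,P}\otimes\cg_{-1,P}\to\co_{C,P}$ is onto. So near $P$ there are
$t\in\ca_1$ and $t'\in\ca_{-1}$ with $tt'$ invertible modulo $\ca_1$. By
completeness $tt'$ is invertible in $\ca_0$, and $t$ is a parameter.
\end{rem}

Let $S=\Spec R$ be an affine $k$-scheme, and let $p:C_S\to C$ and
$\pi:C_S\to S$ be the projections of $C_S=C\times S$. The ringed spaces
$X_n=(C,\ca_0/\ca_{n+1})$ are schemes, and $\ca_i/\ca_j$ is coherent on
$X_{j-i}$ \cite[proposition~1]{Ku}. For $\cf=\ca_i/\ca_j$ and an $R$-module $M$
we therefore have a quasicoherent sheaf $\cf\boxtimes M$ on $X_{j-i}\times S$,
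which we view as a sheaf on $C_S$. It is exact in $\cf$ and in $M$. As $p$ is
affine and $p_*(\cf\boxtimes M)=\cf\otimes M$, pull-back gives
\begin{equation}\label{kun}
H^q(C,\cf)\otimes M\simeq H^q(C_S,\cf\boxtimes M).
\end{equation}
Put $\cq=\ca/\ca_0$ and
$\cq\boxtimes M=\varinjlim_i(\ca_i/\ca_0)\boxtimes M$. For Noetherian $S$
cohomology commutes with direct limits, so~(\ref{kun}) holds for $\cf=\cq$ as
well.

The base change of the ribbon is defined by
$$
\ca_{S,i}=\varprojlim_j\,(\ca_i/\ca_j)\boxtimes R,\qquad
\ca_S=\varinjlim_i\ca_{S,i}.
$$
The transition maps of the projective systems are onto on affine open sets.
Hence $\ca_{S,i}/\ca_{S,j}=(\ca_i/\ca_j)\boxtimes R$ and
$\ca_S/\ca_{S,0}=\cq\boxtimes R$.

\begin{defin}[\cite{KOZ}]
On affine Noetherian $k$-schemes put
$$
Pic_{X_\infty}(S)=H^1(C_S,\ca_{S,0}^*),\qquad Pic_{\xo}(S)=H^1(C_S,\ca_S^*).
$$
The associated Zariski sheaves on Noetherian $k$-schemes are written $\PX$
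and $\PR$.
\end{defin}

\section{The formal Brauer group.}\label{sbr}

\begin{defin}[\cite{KOZ}]
Let $R=k\oplus I$ be a local Artinian $k$-algebra with maximal ideal $I$. The
value of the formal Brauer group of $\xo$ on $S=\Spec R$ is
$$
\Ker\bigl(H^1(C_S,\ca_S^*/\ca_{S,0}^*)\lto H^1(C,\ca^*/\ca_0^*)\bigr).
$$
\end{defin}

For such $S$ we have $\ca_S^*=\ca^*\times\exp(\ca\otimes I)$, and likewise for
$\ca_0$. So this value is $V\otimes I$, where $V=H^1(C,\cq)$.

The space $V=\varinjlim_iH^1(C,\ca_i/\ca_0)$ has a finite or countable basis.
Let $x_1,x_2,\ldots$ be the corresponding coordinates, and put
$$
T=\varprojlim_n\,k[x_1,x_2,\ldots]/(x_1^n,\ldots,x_n^n,x_{n+1},x_{n+2},\ldots),
\qquad \Br=\Spf T.
$$
The maximal ideal of $T$ is an ideal of definition, and
$x_i\mapsto x_i\otimes1+1\otimes x_i$ makes $\Br$ a formal group scheme. A
continuous homomorphism from $T$ to any discrete $k$-algebra $R$ is a sequence
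of nilpotent elements of $R$, almost all zero. Thus
\begin{equation}\label{br}
\Br(\Spec R)=V\otimes N,\qquad\mbox{where $N$ is the nilradical of $R$.}
\end{equation}
In particular $\Br$ pro-represents the formal Brauer group. It is therefore
the formal group scheme denoted by the same symbol in \cite[\S4.4]{KOZ}.

\section{The Picard functors.}

Except in section~\ref{sx}, the scheme $S=\Spec R$ is Noetherian. We write $N$
for the nilradical of $R$.

\subsection{Units of order zero}\label{sord}

On an affine open subset of $C$ the sheaf $\cg_i$ embeds in $\co_C$. Hence
$\cg_i\boxtimes R$ embeds locally in $\co_{C_S}$, compatibly with restriction
to the fibres of $\pi$. Since $k$ is algebraically closed, $C_S$ is reduced or
integral whenever $S$ is. We obtain two facts.
\begin{itemize}
\item[(a)] If $S$ is reduced, a section of $\cg_i\boxtimes R$ that vanishes on
all fibres is zero.
\item[(b)] If $S$ is integral, $\cg_i\boxtimes R$ is torsion free.
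\end{itemize}

\begin{defin}[cf.~\cite{KOZ}]
Let $U\subset C_S$ be open, $a\in\ca_S(U)$, $x\in U$ and $s=\pi(x)$. Write
$a_s\in\ca_s(U_s)$ for the base change of $a$ to $\Spec k(s)$, and put
$$
\ord(a)(x)=\sup\{j\mid a_s\in\ca_{s,j}(U_s)\}.
$$
\end{defin}

By (b) for $\Spec k(s)$, this value is unchanged when $U$ is shrunk around $x$.

\begin{lemma}\label{ord}
The order is a morphism of sheaves of groups from $\ca_S^*$ to the constant
sheaf $\dz$.
\end{lemma}

\begin{proof}
Let $a\in\ca_S^*(U)$ with $U\neq\varnothing$, and suppose first that $S$ is
integral. By (b) the graded ring $\bigoplus_i(\cg_i\boxtimes R)(U)$ embeds in
its generic stalk. This stalk is $K[t,t^{-1}]$, where $K$ is the function field
of $C_S$ and $t$ is a parameter. So the graded ring is a domain. The leading
terms of $a$ and $a^{-1}$ therefore have opposite degrees: for some $n$,
\begin{equation}\label{pm}
a\in\ca_{S,n}(U),\qquad a^{-1}\in\ca_{S,-n}(U).
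\end{equation}
These inclusions persist on each nonempty fibre $U_s$, and there
$a_s\in\ca_{s,n+1}$ would give $1\in\ca_{s,1}$. Hence $\ord(a)$ is the constant
$n$. Multiplying the inclusions~(\ref{pm}) for two units shows that their
orders add.

For general $S$, apply this to its reduced irreducible components. The order
is then additive, and it is constant on each of finitely many closed sets
covering $U$. So it is locally constant.
\end{proof}

Put $\Im_S=\Ker(\ord:\ca_S^*\to\dz)$. The next statement is the part of
\cite[proposition~5]{KOZ} that we need. It is a sheaf version of the
description of the units of $R((t))$ in~\cite{CC}.

\begin{prop}\label{units}
Let $\cj=N\ca_S$. Then $\Im_S=\ca_{S,0}^*\cdot(1+\cj)$, and there is an exact
sequence
\begin{equation}\label{ses}
1\lto\ca_{S,0}^*\lto\Im_S\stackrel{\lambda}{\lto}\cq\boxtimes N\lto0
\end{equation}
with $\lambda(\exp b)=b\bmod\ca_{S,0}$ for every section $b$ of $\cj$.
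\end{prop}

\begin{proof}
The ideal $\cj$ is nilpotent and vanishes on all fibres, so
$\ca_{S,0}^*\cdot(1+\cj)\subset\Im_S$. The image of $\cj$ in $\cq\boxtimes R$
is $\cq\boxtimes N$.

Let $a$ be a section of $\Im_S$. By (a), its restriction to $S_{red}$ has no
leading term of negative degree. So $a$ maps to zero in $\cq\boxtimes(R/N)$,
and locally $a\equiv a_0\pmod{\cj}$ with $a_0\in\ca_{S,0}$. In the same way
$a^{-1}\equiv b_0\pmod{\cj}$ with $b_0\in\ca_{S,0}$. Then $a_0b_0-1$ is
nilpotent, so $a_0\in\ca_{S,0}^*$ and $a\in a_0(1+\cj)$. This proves the first
claim. With $\cj_0=\cj\cap\ca_{S,0}$, the logarithm now gives
\[
\Im_S/\ca_{S,0}^*=(1+\cj)/(1+\cj_0)\simeq\cj/\cj_0=\cq\boxtimes N.\qedhere
\]
\end{proof}

In particular, pull-back along a morphism $S'\to S$ takes $\Im_S$ to
$\Im_{S'}$.

\begin{defin}[\cite{KOZ}]
Put $\widetilde{Pic}_{\xo}(S)=H^1(C_S,\Im_S)$. The associated Zariski sheaf is
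written $\PT$.
\end{defin}

\subsection{A vanishing lemma}\label{svan}

The following lemma (cf.~\cite[theorem~3]{KOZ}) serves only to pass from $\PT$
to $\PR$.

\begin{lemma}\label{van}
We have $\pi_*\dz=\dz$ and $R^1\pi_*\dz=0$.
\end{lemma}

\begin{proof}
The map $\pi$ is open and surjective with irreducible fibres, which gives the
first equality. Let $\eta(x)$ be the generic point of the fibre through $x$.
For open $U$ we have $\eta^{-1}(U)=\pi^{-1}(\pi(U))$, so $\eta$ is continuous.
Every locally constant function $c$ on $U$ satisfies $c(x)=c(\eta(x))$.

Let $(c_{\alpha\beta})$ be a $\dz$-valued cocycle for an open cover
$(U_\alpha)$ of $C_S$, and fix an index $\gamma$. Over the open set
$\pi(U_\gamma)\subset S$ the functions $b_\alpha=c_{\alpha\gamma}\circ\eta$
are defined on $U_\alpha$ and locally constant, and
$c_{\alpha\beta}=b_\alpha-b_\beta$. The sets $\pi(U_\gamma)$ cover $S$, and
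the same argument applies to every affine open subset of $S$.
\end{proof}

\subsection{The Picard scheme of $X_\infty$}\label{sx}

We use two standard results.

The first concerns the curve \cite[\S\S8.1, 8.2, 9.2]{BLR}. As $C$ is integral
and projective and has a rational point, the functor
$S\mapsto Pic(C_S)/Pic(S)$ is represented by a group scheme $\PC$. It is thus
the Zariski sheaf associated with $S\mapsto Pic(C_S)$. The degree
$\PC\to\dz$ is onto, and its kernel $\mathbf{Pic}^0_C$ is a connected algebraic
group.

The second concerns limits \cite[ch.~0, 13.3.1]{EGA3}. Let $(\cf_j)$ be a
projective sequence of Abelian sheaves on a space $Y$. Suppose that $Y$ has a
basis of open sets on which the $\cf_j$ have no higher cohomology and the
transition maps are onto on sections. If $q\ge1$ and the groups
$H^{q-1}(Y,\cf_j)$ satisfy the Mittag-Leffler condition, then
$H^q(Y,\varprojlim\cf_j)=\varprojlim H^q(Y,\cf_j)$.

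\begin{prop}[cf.~\cite{Lip}, {\cite[proposition~6]{KOZ}}]\label{px}
The sheaf $\PX$ is a group scheme. The degree on $C$ maps it onto $\dz$, with
kernel the identity component $\PXo$. The group $\PXo(k)$ is divisible.
\end{prop}

\begin{proof}
In this proof $R$ is an arbitrary $k$-algebra, so that the representing scheme
gets its group law from Yoneda's lemma.

The spaces $W^q_j=H^q(C,\ca_1/\ca_j)$ are finite-dimensional, and zero for
$q\ge2$. So the systems $(W_j^q\otimes R)_j$ satisfy the Mittag-Leffler
condition. By~(\ref{kun}) and the result on limits, applied with the basis of
affine open sets, $H^2(C_S,\ca_{S,1})=0$ and
$$
H^1(C_S,\ca_{S,1})=\varprojlim_j\,(W^1_j\otimes R)=\Hom_k(E,R)=\dw(S),
$$
where $E=\varinjlim_j(W_j^1)^*$ and $\dw=\Spec\Sym E$. In the exact sequence
$$
0\lto\ca_{S,1}\stackrel{\exp}{\lto}\ca_{S,0}^*\lto\co_{C_S}^*\lto1
$$
the global sections of the last term form the group $R^*$, so they lift.
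Taking cohomology and sheafifying, we get an exact sequence of Zariski sheaves
$$
0\lto\dw\lto\PX\lto\PC\lto0.
$$
Hence $\PC$ is covered by open subschemes $U$ over which the last map has a
section. Their preimages $\dw\times U$ are representable open subfunctors
covering $\PX$, so $\PX$ is a scheme.

The kernel of the degree is open and closed, and is an extension of
$\mathbf{Pic}^0_C$ by $\dw$. Both of these groups are connected. Their groups
of $k$-points are divisible because $k$ is algebraically closed of
characteristic zero. The remaining claims follow.
\end{proof}

\subsection{Representability for $\xo$}\label{smain}

\begin{theo}\label{main}
Suppose that the ribbon $\xo$ satisfies~(\ref{hyp}). Then $\PT$ is a formal
group scheme, and the natural map $\PX\to\PT$ extends (non-canonically) to an
isomorphism of groups
$$
\PX\times\Br\simeq\PT.
$$
\end{theo}

\begin{proof}
The natural map $\rho_q:H^q(C,\ca)\to H^q(C,\cq)$ is onto for $q=0$
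by~(\ref{hyp}). It is onto for $q=1$ because $H^2(C,\ca_0)=0$, the space $C$
being Noetherian of dimension one. Fix a $k$-linear section
$\sigma:V\to H^1(C,\ca)$ of $\rho_1$.

The rule $a\otimes\nu\mapsto\exp(\nu a)$ defines a morphism of sheaves of
groups $p^{-1}(\ca\otimes N)\to\Im_S$. It induces homomorphisms $e_q$,
functorial in $S$, which we compose with the maps induced by $\lambda$:
$$
H^q(C,\ca)\otimes N\stackrel{e_q}{\lto}H^q(C_S,\Im_S)
\stackrel{\lambda_q}{\lto}H^q(C,\cq)\otimes N.
$$
Here the last group is $H^q(C_S,\cq\boxtimes N)$, by~(\ref{kun}). Since
$\lambda(\exp(\nu a))$ is the class of $\nu a$, we have
\begin{equation}\label{key}
\lambda_q\circ e_q=\rho_q\otimes\mathrm{id}_N.
\end{equation}

For $q=0$ this shows that $\lambda_0$ is onto. So~(\ref{ses}) gives an exact
sequence
$$
0\lto Pic_{X_\infty}(S)\lto\widetilde{Pic}_{\xo}(S)
\stackrel{\lambda_1}{\lto}V\otimes N.
$$
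For $q=1$ it shows that $e_1\circ(\sigma\otimes\mathrm{id}_N)$ is a section of
$\lambda_1$. As $\sigma$ does not depend on $S$, we obtain an isomorphism
$$
Pic_{X_\infty}(S)\times(V\otimes N)\simeq\widetilde{Pic}_{\xo}(S)
$$
functorial in $S$. It remains to sheafify and to apply proposition~\ref{px} and
formula~(\ref{br}).
\end{proof}

Under condition $(**)$ the sheaf $\ca_{-1}$ is an invertible $\ca_0$-module.
Let $\ell\in\PX(k)$ be its class and $d=\deg\cg_{-1}$ its degree. If the ribbon
comes from a curve $C$ on a smooth projective surface $X$, that is, $\ca_i$ is
the completion of $\co_X(-iC)$ along $C$, then local equations of $C$ are
parameters. So in that case $(**)$ holds and $d=(C\cdot C)$.

\begin{theo}\label{second}
Suppose that $\xo$ satisfies~(\ref{hyp}) and $(**)$, and that $d\neq0$. Then
there is an exact sequence of sheaves
$$
0\lto\dz\lto\PT\lto\PR\lto0,
$$
and $\PR$ is a formal group scheme, isomorphic (non-canonically) to
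$$
\dz/d\dz\times\PXo\times\Br=\Bigl(\coprod_{i=1}^{|d|}\PXo\Bigr)\times\Br.
$$
\end{theo}

\begin{proof}
Parameters have order one, so the sequence $1\to\Im_S\to\ca_S^*\to\dz\to0$ is
exact. By lemma~\ref{van} it yields an exact sequence
\begin{equation}\label{zseq}
\dz\stackrel{\delta}{\lto}\PT\lto\PR\lto0.
\end{equation}
The class $\delta(1)$ is given by the cocycle $t_\alpha/t_\beta$ formed from
local parameters, so it is the image of $\pm\ell$.

Choose $\ell_0\in\PX(k)$ of degree one. Since $\ell-d\ell_0$ lies in the
divisible group $\PXo(k)$, we can modify $\ell_0$ so that $\ell=d\ell_0$. By
theorem~\ref{main},
$$
\PT\simeq\dz\ell_0\times\PXo\times\Br,
$$
and $\delta$ is multiplication by $\pm d$ into the first factor. Both claims
follow.
\end{proof}

This completes the proof of the two theorems of~\cite{KOZ}. We end with a
converse.

\begin{prop}\label{nec}
Suppose that~(\ref{hyp}) fails. Then neither the Zariski sheaf nor the fpqc
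sheaf associated with $\widetilde{Pic}_{\xo}$ is a formal scheme. If $(**)$
holds and $d\ne0$, the same is true for $Pic_{\xo}$.
\end{prop}

\begin{proof}
There is a nonzero $h\in H^1(C,\ca_0)$ that maps to zero in $H^1(C,\ca)$. Put
$S=\Spec k[[z]]$ and $S_n=\Spec k[z]/(z^n)$. The maps $a\mapsto\exp(za)$ send
$h$ to compatible classes $\xi_n\in Pic_{X_\infty}(S_n)$. These maps extend to
$\ca\to\Im_{S_n}$, so $\xi_n$ vanishes in $\widetilde{Pic}_{\xo}(S_n)$. We have
$\xi_1=0$, and $\xi_2\neq0$ because $\ca_{S_2,0}^*=\ca_0^*\times(1+z\ca_0)$.

All the $\xi_n$ factor through one affine neighbourhood of zero in $\PX$. They
therefore come from a nonzero $S$-point $\xi$ of that neighbourhood, of degree
zero. As $S$ is local, $\xi\in Pic_{X_\infty}(S)$. For every field
$L\supset k[[z]]$ the point $\xi_L$ is still nonzero, and
$\PX(L)=\widetilde{Pic}_{\xo}(L)$ by proposition~\ref{units}. If $(**)$ holds
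and $d\ne0$, then $\xi_L\notin\dz\ell$ by degree. So $\xi_L$ is also nonzero in
$Pic_{\xo}(L)$, by~(\ref{zseq}), whose proof did not use~(\ref{hyp}).

Every Zariski or fpqc cover of $S$ has a point with values in such a field $L$.
Thus in each of the sheaves in question $\xi$ defines a nonzero section over
$S$ which vanishes on all $S_n$. This is impossible for a formal scheme.
Indeed, two morphisms from $S$ that agree on all $S_n$ factor through one
affine open formal subscheme, and they are equal because
$\bigcap_n(z^n)=0$.
\end{proof}

\end{document}
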